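\documentclass[12pt]{amsart}

\usepackage{amssymb, enumitem, mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand \ve{\varepsilon}
\newcommand \br{\mathbb{R}}
\newcommand \Ker{\operatorname{Ker}}
\newcommand \Span{\operatorname{Span}}
\newcommand \Hom{\operatorname{Hom}}
\newcommand \End{\operatorname{End}}
\newcommand \ad{\operatorname{ad}}
\newcommand \g{\mathfrak g}
\newcommand \h{\mathfrak h}
\newcommand \n{\mathfrak n}
\newcommand \q{\mathfrak q}
\newcommand \z{\mathfrak z}
\newcommand \cs{\mathfrak c}
\newcommand \kg{\mathfrak k}
\newcommand \vg{\mathfrak v}
\newcommand \so{\mathfrak{so}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}
\newcommand \ip{\<\cdot,\cdot\>}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[The Nilpotency Step of Geodesic Orbit Nilmanifolds]
{The Nilpotency Step of Geodesic Orbit Nilmanifolds of Arbitrary Signature}
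\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Riemannian geodesic orbit nilmanifold is at most $2$-step nilpotent. For a
pseudo-Riemannian geodesic orbit nilmanifold $(N \rtimes H)/H$ of signature
$(p,q)$, $p \ge q$, whose metric is nondegenerate on $[\n,\n]$, the same is
known for $q \le 2$, and step $4$ was recently found for $q=3$. We determine
the largest possible step in every signature. For $q \ge 2$ it is the largest
even integer not exceeding $\min\{q+1,(p+q)/2\}$. More precisely, an even step
$s \ge 4$ occurs if and only if $q \ge s-1$ and $p+q \ge 2s$, and it is then
realized by a nilmanifold that is naturally reductive and weakly symmetric.
We also show that every odd step $s \ge 3$ occurs, that it requires
$q \ge s+2$, and that step $3$ occurs if and only if $q \ge 5$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $G$ be a transitive Lie group of isometries of a connected
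pseudo-Riemannian manifold $(M,ds^2)$. One calls $M=G/H$ a
\emph{$G$-geodesic orbit manifold}, or a $G$-$GO$ manifold, when each of its
geodesics is, up to parametrization, an orbit of a $1$-parameter subgroup of
$G$. Naturally reductive spaces are the basic examples. The Riemannian theory
is presented in the monograph \cite{BN}.

In this paper a \emph{$GO$ nilmanifold} means a $G$-$GO$ manifold $G/H$ with
$G = N \rtimes H$, where $N$ is a connected nilpotent Lie group with a
left-invariant metric and $H$ acts on $N$ by isometric automorphisms. We write
$(p,q)$ for the signature. The sign of the metric is immaterial, so we assume
$p \ge q$.

Gordon \cite[Theorem~2.2]{Gor} showed that $N$ is at most $2$-step nilpotent
when $q=0$. Already for $q=1$ there is no bound on the step if the metric is
allowed to degenerate on the derived algebra $[\n,\n]$ \cite[Theorem~4]{NW}.
When $[\n,\n]$ is nondegenerate, the step has been studied one value of $q$ at
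a time. For $q=1$, Chen, Wolf and Zhang \cite{CWZ} proved that it is $1$, $2$
or $4$, and Nikolayevsky and Wolf \cite[Theorem~2]{NW} excluded $4$. Chen,
Nikolayevsky, Wolf and Zhang \cite{CNWZ} extended the $2$-step theorem to
$q=2$ and gave a $4$-step example of signature $(8,4)$. Recently Chen, Zhang
and Zhu \cite{CZZ} proved that for $q=3$ the step is $1$, $2$ or $4$, and that
step $4$ first appears in signature $(5,3)$. To our knowledge, no example with
nondegenerate derived algebra and step other than $1$, $2$ or $4$ was known.

We treat all signatures at once. For $p+q \ge 3$, we prove that the largest
step of a $GO$ nilmanifold of signature $(p,q)$ with nondegenerate derived
algebra is
\begin{equation}\label{eq:smax}
s_{\max}(p,q)=
\begin{cases}
2 & \text{if } q \le 2,\\
q & \text{if $q \ge 4$ is even},\\
q+1 & \text{if $q \ge 3$ is odd and } p \ge q+2,\\
q-1 & \text{if $q \ge 3$ is odd and } p \le q+1.
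\end{cases}
\end{equation}

In Section~\ref{s:prel} we recall the Geodesic Lemma and the identities derived
from it in the papers just cited. We deduce that $[\n,\n]$ embeds in
$\so(\vg)$, where $\vg=[\n,\n]^\perp$, and that $\n$ acts trivially on every
subquotient of $[\n,\n]$ that is semisimple under the isotropy algebra.

In Section~\ref{s:bound} we prove the upper bounds. The main idea is to place
$[\n,\n]$ inside the stabilizer of a flag in $\vg$ and to compare the lower
central series of $\n$ with the natural filtration of that stabilizer.
Theorem~\ref{th:parts} restricts the signatures of $[\n,\n]$ and $\vg$
separately. Theorem~\ref{th:signature} is the resulting restriction on $(p,q)$;
it contains the bounds for $q \le 3$ quoted above.

In Section~\ref{s:examples} we construct naturally reductive nilmanifolds of
every step with nondegenerate derived algebra (Theorem~\ref{th:examples}).
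The first of our two families extends the $8$-dimensional example of
\cite{CZZ}.

Section~\ref{s:main} contains our main result, Theorem~\ref{th:main}. Besides
\eqref{eq:smax}, it lists all the signatures in which a given even step, or
step $3$, occurs. For odd steps $s \ge 5$ we obtain only bounds on the least
possible $q$. That question is discussed in Section~\ref{s:remarks}, where we
also extend \cite[Theorem~1(b)]{NW} to arbitrary signature.

\section{Preliminaries}
\label{s:prel}

Let $G = N \rtimes H$ be as above, so that $\g = \h \oplus \n$, and let $\ip$ be
the inner product on $\n$ given by $ds^2$. The algebra $\h$ acts on $\n$ by
skew-symmetric derivations, and we write $AT=[A,T]$ for $A \in \h$, $T \in \n$.
The words \emph{invariant}, \emph{equivariant}, \emph{irreducible} and
\emph{semisimple} refer to the action of $\h$. We use the standard fact that
submodules, quotients, duals and tensor products of finite-dimensional
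semisimple modules over a real Lie algebra are semisimple; for tensor products
this is Chevalley's theorem \cite[Chapter~I, \S6.5]{Bou}.

Put $\n^1=\n$, $\n^{i+1}=[\n,\n^i]$ and $\n'=\n^2$. The \emph{step} of $\n$ is
the largest $s$ with $\n^s \ne 0$. For an inner product space $V$ of signature
$(a,b)$ we put $\nu(V)=\min\{a,b\}$. This is the largest dimension of a totally
isotropic subspace of $V$.

In our setting the {\bf Geodesic Lemma} \cite{DK} reads as follows.

\begin{proposition}\label{p:geol}
The space $G/H$ is $G$-$GO$ if and only if for each $T \in \n$ there are
$A \in \h$ and $k \in \br$ with
\begin{equation}\label{eq:go}
\<[T,T']+AT',T\> = k\<T,T'\> \quad \text{for all } T' \in \n.
\end{equation}
\end{proposition}

The choice $T'=T$ gives $k=0$ for non-null $T$. If $H$ is connected and
\eqref{eq:go} holds with $k=0$ for a linear equivariant map $T \mapsto A(T)$,
then $G/H$ is naturally reductive \cite[Proposition~2]{NW}.

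For the rest of this section $G/H$ is a $GO$ nilmanifold and $\n'$ is nonzero
and nondegenerate. Then $\n=\n' \oplus \vg$, where $\vg=(\n')^\perp$. Both
summands are invariant, and $\vg$ generates $\n$. For $X \in \n'$ define
$J_X \in \so(\vg)$ by
\[
\<J_XY,Y'\>=\<[Y,Y'],X\>, \qquad Y,Y' \in \vg.
\]
Since $\h$ acts by skew-symmetric derivations,
\begin{equation}\label{eq:equiv}
J_{AX}=AJ_X-J_XA \quad \text{for } A \in \h.
\end{equation}
Parts (a) and (b) of the next proposition come from \cite{CWZ,NW}, and part (c)
is \cite[Lemma~2]{CZZ}. We include the short proofs.

\begin{proposition}\label{p:ident}
Let $X \in \n'$ and $Y \in \vg$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item For every $T \in \n$, the operator $\ad(T)|_{\n'}$ is skew-symmetric.
\item If $X+Y$ is non-null, there is $A \in \h$ with $AY=J_XY$ and
$AX=-[Y,X]$.
\item If $Y$ is non-null, there is $A \in \h$ with $AY=0$ and $AX=[Y,X]$.
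\end{enumerate}
\end{proposition}

\begin{proof}
For non-null $T=X+Y$, equation \eqref{eq:go} becomes
\begin{equation}\label{eq:go2}
\<AX+AY,T'\>=\<[X+Y,T'],X\>.
\end{equation}
With $T'=Y$ we get $\<[Y,X],X\>=0$, which extends to all $X$ and $Y$ by
continuity. This proves (a) for $T \in \vg$, and so for all $T$, because $\vg$
generates $\n$. By (a), the right side of \eqref{eq:go2} equals $\<J_XY,T'\>$
for $T' \in \vg$ and $-\<[Y,X],T'\>$ for $T' \in \n'$. This is (b).

For (c), choose $c \ne 0$ such that $\pm cX+Y$ are non-null. By (b) there are
$A_\pm \in \h$ with $A_\pm Y=\pm cJ_XY$ and $A_\pm X=-[Y,X]$. Take
$A=-\frac12(A_++A_-)$.
\end{proof}

The next proposition ties the bracket of $\n$ to its structure as an
$\h$-module. Special cases of (a) are used in \cite{NW,CNWZ,CZZ}.

\begin{proposition}\label{p:module}
The following assertions hold.
\begin{enumerate}[label=\emph{(\alph*)}]
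\item Every invariant subspace of $\vg$ is preserved by all the $J_X$. Every
invariant subspace of $\n'$ is an ideal of $\n$.
\item We have $[\vg,\vg]=\n'$, so the map $X \mapsto J_X$ is injective.
\item If $U_2 \subset U_1 \subset \n'$ are invariant subspaces and $U_1/U_2$ is
semisimple, then $[\n,U_1] \subset U_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $U \subset \vg$ be invariant and $Y \in U$. By
Proposition~\ref{p:ident}(b), $J_XY \in U$ for a dense set of $X \in \n'$, hence
for all $X$. Now let $U \subset \n'$ be invariant. By
Proposition~\ref{p:ident}(c), $[Y,U] \subset U$ for all non-null $Y \in \vg$,
and these vectors generate $\n$.

(b) The subspace $[\vg,\vg]$ is invariant, hence an ideal. So $\vg+[\vg,\vg]$ is
a subalgebra containing $\vg$, and it equals $\n$. Finally, $J_X=0$ means that
$X \perp [\vg,\vg]$.

(c) Let $S$ be an irreducible submodule of $U_1/U_2$. By (a), $\n$ acts on $S$.
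The vectors of $S$ annihilated by $\n$ form an invariant subspace, which is
nonzero by Engel's Theorem. Thus $\n$ annihilates $S$, and $U_1/U_2$ is a sum of
such submodules.
\end{proof}

\section{Bounding the Step When
\texorpdfstring{$[\n,\n]$}{[n,n]} is Nondegenerate}
\label{s:bound}

It is known that $\n$ is at most $2$-step nilpotent if $\nu(\n')=0$
\cite[Theorem~1(a)]{NW} or if $\nu(\vg) \le 1$
\cite[Propositions~2 and~3]{CZZ}. We show that each of these two numbers must be
at least about half of the step.

\begin{theorem}\label{th:parts}
Let $(G/H,ds^2)$, $G=N \rtimes H$, be a $GO$ nilmanifold of step $s \ge 3$ such
that $\n'=[\n,\n]$ is nondegenerate. Put $\vg=(\n')^\perp$ and
$m=\lfloor s/2 \rfloor$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item The ideal $\n^{m+2}$ is totally isotropic, and
\[
\nu(\n') \ge \dim \n^{m+2} \ge
\begin{cases}
m-1 & \text{if $s$ is even},\\
2 & \text{if } s=3,\\
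m+2 & \text{if $s \ge 5$ is odd}.
\end{cases}
\]
\item If $s=3$, then $\nu(\vg) \ge 2$. If in addition $\dim \n^3=2$, then
$\nu(\vg) \ge 3$.
\item In all cases, $s \le 2\nu(\vg)$ and $s < \dim \vg$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \emph{(a)}]
Let $i,j \ge 2$. By Proposition~\ref{p:ident}(a), $\n^i \perp \n^j$ if and only
if $\n^{i+j-2} \perp \n'$. As $\n'$ is nondegenerate,
\begin{equation}\label{eq:orth}
\n^i \perp \n^j \iff i+j>s+2 .
\end{equation}
So $\n^{m+2}$ is totally isotropic. Its dimension is at least $s-m-1$, because
the lower central series decreases strictly. This settles the even case.

For the odd case, and for later use, we introduce a graded Lie algebra. Put
\[
L_1=\n/\n', \qquad K_i=\n^i \cap (\n^{s+2-i})^\perp, \qquad L_i=\n^i/K_i
\qquad (2 \le i \le s).
\]
By \eqref{eq:orth} we have $\n^{i+1} \subset K_i \ne \n^i$, and by
skew-symmetry $[\n,K_i] \subset K_{i+1}$ for $2 \le i<s$. Hence
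$L=L_1 \oplus \dots \oplus L_s$ is a quotient of the graded Lie algebra
$\bigoplus_i \n^i/\n^{i+1}$. It is generated by $L_1$, and $\h$ acts on it by
derivations. For $2 \le i \le s$ the inner product induces a nondegenerate
pairing of $L_i$ with $L_{s+2-i}$, and $L_1$ acts skew-symmetrically with
respect to these pairings. In particular the numbers $d_i=\dim L_i$ satisfy
$d_i=d_{s+2-i} \ge 1$ for $2 \le i \le s$.

Let $s=2m+1$. Then
\begin{equation}\label{eq:sum}
\dim \n^{m+2} \ge d_{m+2}+\dots+d_s=d_2+\dots+d_{m+1}.
\end{equation}
If $L_{m+1}$ were a line $\br u$, then $L_{m+2}=[L_1,u]$ would be orthogonal to
it by skew-symmetry. But these two spaces are dual to each other. Therefore
\begin{equation}\label{eq:middle}
d_{m+1} \ge 2 .
\end{equation}
This settles the case $s=3$. For $m \ge 2$, by \eqref{eq:sum} and
\eqref{eq:middle}, it remains to rule out $d_2=\dots=d_m=1$. Assume these
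equalities.

Write $L_2=\br z$ and $[Y,Y']=\omega(Y,Y')z$ for $Y,Y' \in L_1$. If $\mu$ is a
nonzero linear form on $L_3$, then $\beta(Y)=\mu([Y,z])$ is a nonzero linear
form on $L_1$, and the Jacobi identity gives $\omega \wedge \beta=0$. So
$\omega$ has rank $2$. Its kernel commutes with $L_1$ and hence is central in
$L$. After dividing by this kernel we may assume that $\dim L_1=2$.

Write $L_m=\br u$, and define a trilinear form on $L_1$ by
\[
\phi(Y_1,Y_2,Y_3)=\<[Y_1,[Y_2,[Y_3,u]]],u\>.
\]
It is nonzero because $L_{m+3}$ is dual to $L_m$. By skew-symmetry it changes
sign when $Y_1$ and $Y_3$ are interchanged. Hence
\[
\phi(Y_1,Y_2,Y_3)=\omega(Y_1,Y_3)\,\gamma(Y_2)
\]
for a nonzero linear form $\gamma$. Let $x$ span $\Ker \gamma$. Then
$\<[x,[Y_3,u]],[Y_1,u]\>=0$ for all $Y_1$ and $Y_3$. Since $L_{m+1}=[L_1,u]$ is
dual to $L_{m+2}$, it follows that
\begin{equation}\label{eq:xkills}
[x,L_{m+1}]=0 .
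\end{equation}

For each $i$ with $2 \le i<m$, the map $\ad(y):L_i \to L_{i+1}$ is bijective for
all $y \in L_1$ outside one line. Choose $y$ outside these lines and outside
$\br x$, and put $D=\ad(y)$. Then $D^{m-1}x=cu$ with $c \ne 0$. Using
\eqref{eq:xkills}, and expanding $\ad(D^mx)$ as an iterated commutator of $D$
and $\ad(x)$, we get
\[
0=[D^mx,x]=\sum_{j=0}^m(-1)^j\binom mj D^{m-j}[x,D^jx].
\]
Pair this identity with $Du$. The term with $j=m$ is zero by
\eqref{eq:xkills}. Each term with $j \le m-2$ lies in $D^2L_m=\br D^2u$, and
$\<D^2u,Du\>=0$. Only $j=m-1$ remains, so
\[
0=\<D[x,u],Du\>=-\phi(y,y,x)=-\omega(y,x)\,\gamma(y).
\]
Both factors on the right are nonzero, since $y \notin \br x$. This
contradiction proves (a).
\end{proof}

\begin{proof}[Proof of \emph{(b)}]
Let $\rho$ be the largest rank of the maps $\ad(Y)^2:\vg \to \n^3$,
$Y \in \vg$. It is attained on an open dense subset of $\vg$. If $\rho=0$, then
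$[Y_1,[Y_2,Y_3]]$ is alternating on $\vg$, so it vanishes by the Jacobi
identity, contrary to $s=3$. Thus $\rho \ge 1$.

We claim that $\nu(\vg) \ge \rho+1$. Take a non-null $Y$ for which the rank is
$\rho$, and consider the subspace
\[
S=\{J_{[Y,X]}Y \,:\, X \in \n'\} \subset \vg .
\]
It is orthogonal to $Y$. It has dimension $\rho$, because
\[
\<J_{[Y,X]}Y,Y'\>=\<[Y,Y'],[Y,X]\>=-\<\ad(Y)^2Y',X\>
\quad \text{for } Y' \in \vg .
\]
Given $X$, choose $A$ as in Proposition~\ref{p:ident}(c). Then
$A^2X=A[Y,X]=[Y,[Y,X]]=0$, as $\n^4=0$. By \eqref{eq:equiv} and $AY=0$, the
vector $w=J_{[Y,X]}Y=J_{AX}Y$ satisfies $w=AJ_XY$ and $Aw=J_{A^2X}Y=0$. Hence
$\<w,w\>=-\<J_XY,Aw\>=0$, and $S$ is totally isotropic. In particular $\vg$ is
indefinite, so we can choose $Y$ with $\<Y,Y\>$ of either sign. Then
$S \oplus \br Y$ is a semidefinite subspace of that sign and of dimension
$\rho+1$. The claim follows.

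It remains to show that $\rho=2$ when $\dim \n^3=2$. The skew-symmetric
operators on $\n'$ with image in the plane $\n^3$ form a line $\br D$. So
$\ad(Y)|_{\n'}=\alpha(Y)D$ for a nonzero linear form $\alpha$ on $\vg$. Take $Y$
with $\alpha(Y)=1$. For $Y_1,Y_2 \in \Ker \alpha$, the Jacobi identity for
$Y,Y_1,Y_2$ gives $D[Y_1,Y_2]=0$. By Proposition~\ref{p:module}(b),
\[
\n^3=D[\vg,\vg]=D[Y,\vg]=\ad(Y)^2\vg ,
\]
and so $\rho=2$.
\end{proof}

\begin{proof}[Proof of \emph{(c)}]
Orthogonal complements of subspaces of $\vg$ are taken in $\vg$. Consider flags
of invariant subspaces
\begin{equation}\label{eq:flag}
\vg=\vg_0 \supsetneq \vg_1 \supsetneq \dots \supsetneq \vg_t=0,
\qquad \vg_i^\perp=\vg_{t-i}, \qquad \vg_i/\vg_{i+1} \text{ semisimple}.
\end{equation}
Such flags exist. Indeed, let $I$ be maximal among the invariant totally
isotropic subspaces of $\vg$. Every invariant subspace of $I^\perp/I$ is then
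nondegenerate, so $I^\perp/I$ is semisimple. The terms of a composition series
of $I$ and their orthogonal complements form a flag \eqref{eq:flag}. Fix a flag
\eqref{eq:flag} with $t$ as small as possible, and put $\vg_i=0$ for $i>t$.

For $k \ge 0$ define
\[
\kg_k=\{X \in \n' \,:\, J_X\vg_i \subset \vg_{i+k} \text{ for all } i\}.
\]
These subspaces are invariant by \eqref{eq:equiv}. By
Proposition~\ref{p:module}(a) and (b) we have $\kg_0=\n'$ and $\kg_t=0$. The map
$X \mapsto J_X$ induces an equivariant embedding
\[
\kg_k/\kg_{k+1} \hookrightarrow
\bigoplus\nolimits_i \Hom(\vg_i/\vg_{i+1},\,\vg_{i+k}/\vg_{i+k+1}).
\]
The module on the right is semisimple, hence so is $\kg_k/\kg_{k+1}$.
Proposition~\ref{p:module}(c) now gives
\begin{equation}\label{eq:key}
[\n,\kg_k] \subset \kg_{k+1}, \quad \text{and therefore} \quad
\n^{k+2} \subset \kg_k \qquad (k \ge 0).
\end{equation}
In particular $s \le t+1$, and so $t \ge 2$.

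Put $a=\dim \vg/\vg_1=\dim \vg_{t-1}$. The subspace $\vg_{\lceil t/2 \rceil}$ is
totally isotropic. It accounts for the last $\lfloor t/2 \rfloor$ quotients of
the flag, so
\begin{equation}\label{eq:count}
\nu(\vg) \ge \dim \vg_{\lceil t/2 \rceil} \ge \lfloor t/2 \rfloor+a-1 .
\end{equation}
If $a \ge 2$, then $2\nu(\vg) \ge t+1 \ge s$ and $\dim \vg \ge t+2>s$, as
required.

Assume from now on that $a=1$. For $X \in \kg_{t-1}$ we have $J_X\vg_1=0$, so
the $2$-form $\<J_X\,\cdot,\cdot\>$ descends to the line $\vg/\vg_1$ and is zero.
Thus $\kg_{t-1}=0$, and \eqref{eq:key} and \eqref{eq:count} give
\[
s \le t \le 2\nu(\vg)+1 .
\]

Suppose that $s=t=2\nu(\vg)+1$. By (b), $t \ge 5$. Equality holds in
\eqref{eq:count}, so the last $\lfloor t/2 \rfloor \ge 2$ quotients of the flag
are lines. Hence $\vg_{t-2}$ and its dual $P=\vg/\vg_2$ are planes. The module
$P$ is not semisimple, for otherwise we could shorten the flag by deleting
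$\vg_1$ and $\vg_{t-1}$.

We now use the algebra $L$ from the proof of (a), identifying $L_1=\n/\n'$ with
$\vg$. For $Z \in \n^s \subset \kg_{t-2}$ we have $J_Z\vg_2=0$, so the $2$-form
$\<J_Z\,\cdot,\cdot\>$ descends to the plane $P$. This has two consequences.
First, $\dim \n^s=1$, so $d_2=d_s=1$. Second, $[\vg_2,\vg] \perp \n^s$, so
$\vg_2$ commutes with $L_1$ in $L$ and is central in $L$. The bracket of $L$
therefore defines an equivariant linear map
\[
\psi:P \to \End(L_2 \oplus \dots \oplus L_s).
\]
Each $L_i$, $i \ge 2$, is semisimple. To see this, let
$X \in \n^i \cap \kg_{i-1}$. By \eqref{eq:key}, any product of $s-i$ operators
from $\ad(\n)$ sends $X$ into $\kg_{s-1}=0$. By skew-symmetry
$X \perp \n^{s+2-i}$, that is, $X \in K_i$. So $L_i$ is a quotient of
$\n^i/(\n^i \cap \kg_{i-1})$, which is a submodule of the semisimple module
$\kg_{i-2}/\kg_{i-1}$.

Thus the target of $\psi$ is semisimple while $P$ is not, and $\psi$ has rank at
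most $1$. As $L_{i+1}=\psi(P)L_i$, we obtain $d_{i+1} \le d_i$ for $2 \le i<s$.
Then $d_{m+1} \le d_2=1$, which contradicts \eqref{eq:middle}. We have proved
that $s \le 2\nu(\vg)$.

Finally, suppose that $s \ge \dim \vg$. Since $s \le 2\nu(\vg) \le \dim \vg$ and
$s \le t \le \dim \vg$, we get $s=t=\dim \vg=2m$, and all quotients of the flag
are lines. Then $\vg_{m-1}/\vg_{m+1}$ is a plane of signature $(1,1)$. Every
skew-symmetric operator on such a plane preserves both null lines, so this
module is semisimple. We can therefore delete $\vg_m$ from the flag, contrary to
the minimality of $t$.
\end{proof}

Adding the contributions of $\n'$ and $\vg$ gives a statement about the
signature of the manifold itself.

\begin{theorem}\label{th:signature}
Let $(G/H,ds^2)$, $G=N \rtimes H$, be a $GO$ nilmanifold of signature $(p,q)$,
$p \ge q$, and of step $s \ge 3$, such that $[\n,\n]$ is nondegenerate. If $s$
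is even, then $q \ge s-1$ and $p+q \ge 2s$. If $s$ is odd, then $q \ge s+2$.
\end{theorem}

\begin{proof}
We have $q \ge \nu(\n')+\nu(\vg)$, and we apply Theorem~\ref{th:parts}. If
$s=2m$, then $q \ge (m-1)+m$ and $p+q=\dim \n'+\dim \vg \ge (s-1)+(s+1)$. If
$s=2m+1 \ge 5$, then $q \ge (m+2)+(m+1)$. If $s=3$, then either $\dim \n^3=2$
and $q \ge 2+3$, or $\dim \n^3 \ge 3$ and $q \ge 3+2$.
\end{proof}

\section{Examples of Every Step}
\label{s:examples}

In each example we give a metric nilpotent Lie algebra $\n$, an algebra $\h$ of
skew-symmetric derivations, and a linear equivariant map $T \mapsto A(T) \in \h$
that satisfies \eqref{eq:go} with $k=0$. Taking $N$ simply connected and $H$
connected, we get a naturally reductive $GO$ nilmanifold. One can always add an
orthogonal abelian factor of any signature, on which $\h$ acts trivially and $A$
vanishes. This changes neither the step nor the derived algebra.

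For step $2$, take the $3$-dimensional Heisenberg algebra with any inner product
that is nondegenerate on the center. Let $A(X+Y)$ act as $J_X$ on $\vg$ and as
zero on $\n'$. This familiar example gives step $2$ in every signature with
$p+q \ge 3$.

\smallskip

For the first family, let $W$ be a space with a nondegenerate inner product
$(\cdot,\cdot)$, and let $D \in \so(W)$ satisfy $D^{s-1}=0$ and $D^{s-2} \ne 0$,
where $s \ge 3$. Let $\overline W=\{\bar w : w \in W\}$ be a second copy of $W$,
and fix $\ve=\pm1$. Form the orthogonal direct sum
\[
\n=\Span(f,e) \oplus W \oplus \overline W,
\]
where $e$ and $f$ are null, $\<e,f\>=1$, $\<w,w'\>=(w,w')$ and
$\<\bar w,\bar w'\>=\ve(w,w')$. Let $\br e \oplus W \oplus \overline W$ be an
abelian ideal, and put
\begin{equation}\label{eq:family}
[f,e]=0, \qquad [f,w]=\bar w, \qquad [f,\bar w]=\overline{Dw}.
\end{equation}
Then $\n'=\overline W$ is nondegenerate. Since
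$\ad(f)^kw=\overline{D^{k-1}w}$, the step is $s$. The case where $W$ has
signature $(2,1)$ and $\ve=1$ is the example of \cite[Section~3]{CZZ}.

Define operators $B$ and $C_u$, $u \in W$, by
\begin{align*}
Bf&=0, & Be&=0, & Bw&=Dw, & B\bar w&=\overline{Dw},\\
C_uf&=u, & C_ue&=0, & C_uw&=-(u,w)e, & C_u\bar w&=0 .
\end{align*}
They are skew-symmetric. They map $\n$ into the abelian ideal and commute with
$\ad(f)$ on that ideal, so they are derivations. As $[B,C_u]=C_{Du}$ and
$[C_u,C_v]=0$, they span a Lie algebra $\h$. For
$T=\alpha f+\beta e+w+\bar x$ put
\[
A(T)=C_{\ve x+Dw}-\alpha B .
\]
If $T'=\alpha'f+\beta'e+w'+\bar x'$, then
\begin{align*}
\<[T,T'],T\>&=\ve\alpha(w'+Dx',x)-\ve\alpha'(w,x),\\
\<A(T)T',T\>&=\ve\alpha'(x,w)-\alpha(\ve x+Dw,w')-\alpha(Dw',w)
-\ve\alpha(Dx',x).
\end{align*}
The sum is zero, so \eqref{eq:go} holds with $k=0$ for all $T$, null or not. The
map $A$ is equivariant, because
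\[
[B,A(T)]=C_{\ve Dx+D^2w}=A(BT), \qquad [C_u,A(T)]=\alpha C_{Du}=A(C_uT).
\]

For $s=2m \ge 4$, take $W$ with basis $w_1,\dots,w_{s-1}$, put $w_s=0$, and let
\begin{equation}\label{eq:block}
Dw_i=w_{i+1}, \qquad (w_i,w_j)=(-1)^{i+m}\delta_{i+j,\,s}\,.
\end{equation}
Then $W$ has signature $(m,m-1)$. So $\n$ has signature $(s+1,s-1)$ for $\ve=1$,
and $(s,s)$ for $\ve=-1$.

For odd $s \ge 3$, take $W=U \oplus U^*$ with its natural inner product of
signature $(s-1,s-1)$, where $\dim U=s-1$. Let $D$ act on $U$ by one nilpotent
Jordan block, and on $U^*$ by its negative transpose. Then $\n$ has signature
$(2s-1,2s-1)$.

A homogeneous space is \emph{weakly symmetric} if each tangent vector at the
base point is sent to its negative by some isometry fixing that point.

\begin{proposition}\label{p:ws}
The nilmanifolds defined by \eqref{eq:family} and \eqref{eq:block}, and their
products with abelian factors, are weakly symmetric.
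\end{proposition}

\begin{proof}
On an abelian factor we use minus the identity. It remains to find an isometric
automorphism of $\n$ that reverses a given $T=\alpha f+\beta e+w+\bar x$. If
$\eta=\pm1$, and $\sigma$ is an isometry of $W$ with $\sigma D=\eta D\sigma$,
then
\[
f \mapsto \eta f, \qquad e \mapsto \eta e, \qquad v \mapsto \sigma v, \qquad
\bar v \mapsto \eta\,\overline{\sigma v} \qquad (v \in W)
\]
is an isometric automorphism. We are free to replace $T$ by
\[
\exp(C_u)T=T+\alpha u-\big((u,w)+\tfrac12\alpha(u,u)\big)e .
\]
So we may assume that either $\alpha=\beta=0$ or $w=0$.

If $\alpha=\beta=0$, take $\eta=1$ and $\sigma=-\mathrm{id}$. If $w=0$, write $x$
as a polynomial in $D$ applied to $w_1$. Factoring out a power of $D$ gives
$x=D^jx_0$, where $x_0,Dx_0,\dots,D^{s-2}x_0$ is a basis of $W$ (for $x=0$ take
$j=s-1$). Put $\sigma D^ix_0=(-1)^{i+j}D^ix_0$. This map anticommutes with $D$
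and fixes $x$. It is an isometry, because $(D^ix_0,D^kx_0)=0$ when $i+k$ is odd.
With $\eta=-1$ we obtain $T \mapsto -T$.
\end{proof}

A second family gives odd steps $s \ge 7$ with smaller $q$. Let $\q$ be a
nilpotent Lie algebra of step $s+1$ with a nondegenerate inner product
$(\cdot,\cdot)$ for which all the operators $\ad(Z)$, $Z \in \q$, are
skew-symmetric. Its center is $\z=(\q')^\perp$, where $\q'=[\q,\q]$. Assume that
$\z \subset \q'$. Then $\q'/\z$ inherits a nondegenerate inner product; write
$\bar X$ for the class of $X \in \q'$. On the orthogonal direct sum
$\n=\q \oplus \q'/\z$ put
\begin{equation}\label{eq:family2}
[Y+\bar X,Y'+\bar X']=\overline{[Y+X,Y'+X']_\q}\,.
\end{equation}
Iterated brackets in $\n$ are the classes of the corresponding iterated
brackets in $\q$. So $\n$ is a Lie algebra of step $s$, and $\n'=\q'/\z$ is
nondegenerate.

Each $Z \in \q$ acts on both summands of $\n$ through $\ad_\q(Z)$. This gives a
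skew-symmetric derivation $A_Z$ of $\n$, and we let $\h=\{A_Z : Z \in \q\}$. The
map $A(Y+\bar X)=A_{X-Y}$ is well defined, linear and equivariant. For
$T=Y+\bar X$ and $T'=Y'+\bar X'$ we have
\[
\<[T,T']+A(T)T',T\>=([Y,Y'+X']_\q,X)+([X,Y']_\q,Y)-([Y,X']_\q,X)=0,
\]
which is \eqref{eq:go}.

We now construct a suitable $\q$ for odd $s \ge 7$. Write $s-1=3r+d$, with $r$
odd and positive and $d \in \{3,5,7\}$, and put $b=2r+d+1$. The polynomial
\[
F(t_1,t_2,t_3)=\prod_{i<j}(t_i-t_j)^r \cdot
\sum_{i=1}^3(3t_i-t_1-t_2-t_3)^d
\]
is alternating and homogeneous of degree $s-1$, and
$(\partial_1+\partial_2+\partial_3)F=0$. Its degree in each variable is exactly
$b-1$, since $2^d-2 \ne 0$. Let $V$ have basis $v_1,\dots,v_b$. Define an
operator $D$ and a $3$-form $\theta$ on $V$ by
\[
Dv_i=v_{i+1} \ \ (i<b), \qquad Dv_b=0, \qquad
\theta(v_i,v_j,v_k)=(\partial_1^{i-1}\partial_2^{j-1}\partial_3^{k-1}F)(0).
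\]
By the properties of $F$, the form $\theta$ is annihilated by the natural action
of $D$, the number $\theta(v_i,v_j,v_k)$ vanishes unless $i+j+k=s+2$, and
$\theta(v_i,v_j,v_b) \ne 0$ for some $i,j$.

Give $W=V \oplus V^*$ its natural inner product and the bracket for which $V^*$
is central and $[v,v']_W=\theta(v,v',\cdot)$ for $v,v' \in V$. All inner
derivations of $W$ are skew-symmetric. Extend $D$ to $V^*$ by its negative
transpose; it becomes a skew-symmetric derivation of $W$. Let
$\q=\Span(f,e) \oplus W$ be the double extension of Medina and Revoy \cite{MR}.
That is, the sum is orthogonal, $e$ and $f$ are null with $(e,f)=1$, the vector
$e$ is central, and
\[
[f,w]_\q=Dw, \qquad [w,w']_\q=[w,w']_W+(Dw,w')e .
\]
All inner derivations of $\q$ are skew-symmetric, and $\q$ has signature
$(b+1,b+1)$. It is graded by
\[
\deg f=1, \qquad \deg v_i=i, \qquad \deg v_i^*=s+2-i, \qquad \deg e=s+1 .
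\]
The subalgebra generated by $f$ and $v_1$ contains all the $v_i$, then $v_b^*$,
then all the $v_i^*$, and finally $e=[v_1,v_2^*]_\q$. So $\q$ is generated in
degree $1$, its step is $s+1$, and $\z=\Span(e,v_1^*) \subset \q'$. The algebra
\eqref{eq:family2} thus has step $s$ and signature $(2b,2b)$, where
$2b=(4s+2d+2)/3 \le (4s+16)/3$.

Every signature $(p,q)$ with $p \ge q \ge s-1$ and $p+q \ge 2s$ is obtained from
$(s+1,s-1)$ or from $(s,s)$ by adding an abelian factor. We have therefore
proved the following.

\begin{theorem}\label{th:examples}
Let $p \ge q$. In each of the following cases there is a naturally reductive
$GO$ nilmanifold of signature $(p,q)$ and step $s$ with nondegenerate derived
algebra:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $s=2$ and $p+q \ge 3$;
\item $s \ge 4$ is even, $q \ge s-1$ and $p+q \ge 2s$;
\item $s \ge 3$ is odd and $q \ge \min\{2s-1,\,(4s+16)/3\}$.
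\end{enumerate}
In case \emph{(b)} it can be chosen to be weakly symmetric as well.
\end{theorem}

\section{The Maximal Step Theorem}
\label{s:main}

We now compare the restrictions of Section~\ref{s:bound} with the examples of
Section~\ref{s:examples}.

\begin{theorem}\label{th:main}
Let $p \ge q \ge 0$ and $p+q \ge 3$. Consider the $GO$ nilmanifolds
$(G/H,ds^2)$, $G=N \rtimes H$, of signature $(p,q)$ for which $[\n,\n]$ is
nondegenerate.
\begin{enumerate}[label=\emph{(\alph*)}]
\item An even step $s \ge 4$ occurs if and only if $q \ge s-1$ and
$p+q \ge 2s$.
\item Step $3$ occurs if and only if $q \ge 5$.
\item The largest step that occurs is the number $s_{\max}(p,q)$ given by
\eqref{eq:smax}.
\end{enumerate}
The same assertions hold for the subclass of naturally reductive nilmanifolds.
\end{theorem}

\begin{proof}
Assertions (a) and (b) follow from Theorems~\ref{th:signature}
and~\ref{th:examples}. Step $2$ always occurs, so by (a) the largest even step
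is \eqref{eq:smax}, which is at least $q-1$. By Theorem~\ref{th:signature}, an
odd step $s \ge 3$ is at most $q-2$. This proves (c). All the examples used are
naturally reductive.
\end{proof}

Odd steps $s \ge 5$ require $q \ge 7$, so the theorem gives the complete list of
steps for $q \le 6$. Apart from $1$ and $2$, the list contains $4$ when
$q \ge 3$ and $p+q \ge 8$, contains $3$ when $q \ge 5$, contains $6$ when
$q \ge 5$ and $p+q \ge 12$, and contains nothing else.

\section{Remarks}
\label{s:remarks}

By \cite[Theorem~1(b)]{NW}, a $GO$ nilmanifold is at most $2$-step nilpotent if
$[\n,\n]$ is Lorentz and has nondegenerate centralizer.
Proposition~\ref{p:module} shows that the signature of $[\n,\n]$ plays no role
there.

\begin{proposition}\label{p:centralizer}
Let $(G/H,ds^2)$, $G=N \rtimes H$, be a $GO$ nilmanifold of any signature. If
both $[\n,\n]$ and its centralizer $\cs$ in $\n$ are nondegenerate, then $N$ is
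at most $2$-step nilpotent.
\end{proposition}

\begin{proof}
We may assume $\n' \ne 0$. By Proposition~\ref{p:module}(c), every semisimple
submodule of $\n'$ is central in $\n$. Let $U \subset \vg$ be irreducible. By
Proposition~\ref{p:module}(a) we have $[U,U^\perp \cap \vg]=0$, so $[U,\vg]$ is
a quotient of $U \otimes U^*$. It is therefore semisimple, and hence central.
The Jacobi identity gives $[U,[\vg,\vg]]=0$, that is, $U \subset \cs$.

Any irreducible submodule of $\n$ lies in the sum of its projections to $\n'$
and $\vg$, each of which is irreducible or zero. So it lies in $\cs$. The
invariant subspace $\cs^\perp$ meets $\cs$ trivially, and thus contains no
irreducible submodule. Hence $\cs^\perp=0$ and $[\n,\n']=0$.
\end{proof}

One question about the step is not settled here. Let $q(s)$ be the least $q$ for
which step $s$ occurs with nondegenerate derived algebra. We have shown that
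$q(s)=s-1$ for even $s \ge 4$ and that $q(3)=5$. For odd $s \ge 5$ we know only
that
\[
s+2 \le q(s) \le \min\{2s-1,\,(4s+16)/3\}.
\]
The first open case is $7 \le q(5) \le 9$. In view of \eqref{eq:family2}, the
problem is related to a purely algebraic one: how small can a nilpotent Lie
algebra of a given even step be, if it carries a bi-invariant metric?

\begin{thebibliography}{CNWZ}

\bibitem[BN]{BN}
V.~N.~Berestovskii \& Yu.~G.~Nikonorov, \emph{Riemannian Manifolds and
Homogeneous Geodesics}, Springer, Cham, 2020.

\bibitem[Bou]{Bou}
N.~Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 1--3}, Springer,
Berlin, 1989.

\bibitem[CNWZ]{CNWZ}
Z.~Chen, Y.~Nikolayevsky, J.~A.~Wolf \& S.~Zhang, \emph{Pseudo-Riemannian
geodesic orbit nilmanifolds of signature $(n-2,2)$}, arXiv:2307.07937.

\bibitem[CWZ]{CWZ}
Z.~Chen, J.~A.~Wolf \& S.~Zhang, \emph{On the geodesic orbit property for
Lorentz manifolds}, J. Geom. Anal. \textbf{32} (2022).

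\bibitem[CZZ]{CZZ}
Z.~Chen, S.~Zhang \& Y.~Zhu, \emph{Pseudo-Riemannian geodesic orbit nilmanifolds
of signature $(n-3,3)$}, arXiv:2609.25142.

\bibitem[DK]{DK}
Z.~Du\v{s}ek \& O.~Kowalski, \emph{Light-like homogeneous geodesics and the
geodesic lemma for any signature}, Publ. Math. Debrecen \textbf{71} (2007),
245--252.

\bibitem[Gor]{Gor}
C.~S.~Gordon, \emph{Homogeneous Riemannian manifolds whose geodesics are
orbits}, in ``Topics in Geometry'', Progress in Nonlinear Differential
Equations 20, Birkh\"auser, 1996, 155--174.

\bibitem[MR]{MR}
A.~Medina \& P.~Revoy, \emph{Alg\`ebres de Lie et produit scalaire invariant},
Ann. Sci. \'Ec. Norm. Sup. \textbf{18} (1985), 553--561.

\bibitem[NW]{NW}
Y.~Nikolayevsky \& J.~A.~Wolf, \emph{The structure of geodesic orbit Lorentz
nilmanifolds}, arXiv:2208.11256.

\end{thebibliography}
\end{document}
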